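# Tight Approximation Ratios for Jointly Private Packing and Combinatorial Auctions with Small Supply

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to polylogarithmic factors, the best approximation ratio of a jointly differentially private algorithm for packing $m$ resources, each with at least logarithmic supply $b$. The ratio is $1+(m/\epsilon^2b^2)^{1/3}$ under $(\epsilon,\delta)$-privacy and $1+(m/\epsilon b)^{1/2}$ under $\epsilon$-privacy. Huang and Zhu (SODA '18) showed that a supply of about $\sqrt m/\epsilon$ is the threshold for near optimal solutions. Our hardness result shows that the loss below this threshold is polynomial, even for additive valuations and offline algorithms. The matching algorithm posts prices, is exactly truthful, and works online when the agents arrive in adversarial order. Finally, we remove the supply assumption for subadditive valuations. In particular, for constant $\epsilon$, the price of joint privacy in a combinatorial auction with one copy of each good and additive, submodular or subadditive bidders is $\tilde\Theta(m^{1/3})$.

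## 1 Introduction

An algorithm that allocates resources must learn what people want, and its decisions can pass this information on. Differential privacy [11] limits such leaks, but it is too strong for allocation, because a useful allocation reflects the preferences of its recipient. Joint differential privacy, proposed by Kearns et al. [21], asks only that an agent's data have little effect on what the *other* agents receive.

Hsu et al. [16] gave jointly private algorithms for unit demand and gross substitutes valuations, and later work [17] treated packing and other convex programs. In the packing problem, each of $n$ agents has a private menu of bundles over $m$ resources, and each resource has supply $b$. Huang and Zhu [18, 19] showed that $b=\tilde\Theta(\sqrt m/\alpha\epsilon)$ is necessary and sufficient for losing at most $\alpha n$ in welfare. Their online algorithm needs a random arrival order and a supply that is larger by a factor of $\sqrt n$.

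These results leave open what privacy costs in a market whose supply is below $\sqrt m/\epsilon$. This includes the standard combinatorial auction, where $b=1$. The hard instance of [18] has two classes of agents, and splitting the supply between them already gives a $2$-approximation. The known lower bounds are therefore consistent with a constant approximation ratio at logarithmic supply. *How much welfare must a jointly private algorithm give up when supply is small?*

**Our contributions.** We answer this question up to polylogarithmic factors. Let $s\le m$ be a bound on the size of a bundle; $s=m$ is no restriction. Define

$$
\Gamma=\min\left\{\frac{\sqrt s}{\epsilon b},\ \Big(\frac{m}{\epsilon^2b^2}\Big)^{1/3}\right\},
\qquad
\Gamma_0=\min\left\{\frac{s}{\epsilon b},\ \Big(\frac{m}{\epsilon b}\Big)^{1/2}\right\}.
$$

An algorithm is an *$(r,\beta)$-approximation* if, on every input, its output is feasible with probability at least $1-\beta$ and has expected welfare at least $\mathrm{OPT}/r-\beta$. The notation $\tilde O$ hides factors polylogarithmic in $n$, $m$, $1/\beta$ and, when $\delta>0$, $1/\delta$. We begin with the algorithm (Sec. 3).

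**Theorem 1.1.** *Suppose $b\ge6\ln(2m/\beta)$. There is an $(\epsilon,\delta)$-jointly differentially private $(r,\beta)$-approximation for packing with $r=\tilde O(1+\Gamma)$ if $\delta>0$, and $r=\tilde O(1+\Gamma_0)$ if $\delta=0$. It is truthful, makes one demand query per agent, and works online under any arrival order.*

The algorithm posts prices that grow exponentially in privately counted demands. It oversells each resource and then serves a random fraction of the buyers. Counting bundles of size $s$ has error about $\sqrt s/\epsilon$, which costs a factor of $\sqrt s/\epsilon b$. Larger bundles need not be counted resource by resource: at most $bm/s$ of them fit, so serving $b$ of them costs a factor of $m/s$. Balancing the two costs gives the cube root.

These ingredients are known, and they are credited below. Our main result is that no algorithm can do substantially better (Sec. 4).

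**Theorem 1.2 (Hardness).** *There is a constant $C$ such that the following hold, even for offline algorithms with fractional outputs, and even when all valuations are additive.*

1. *Suppose $\Gamma\ge C$, $n\ge2b\Gamma$ and $\delta,\beta\le(2b\Gamma)^{-2}$. Every $(\epsilon,\delta)$-jointly differentially private $(r,\beta)$-approximation has $r=\Omega(\Gamma/\log^{5/2}\Gamma)$.*
2. *Suppose $\Gamma_0\ge C$, $\epsilon b\ge1$, $n\ge b\Gamma_0$ and $\beta\le1/\Gamma_0$. Every $\epsilon$-jointly differentially private $(r,\beta)$-approximation has $r=\Omega(\Gamma_0/\log^4\Gamma_0)$.*

Thus, for constant $\epsilon$, a supply of $m^{1/2-o(1)}$ is necessary for *any* ratio $m^{o(1)}$. To our knowledge, no earlier lower bound on the ratio grows with $m$. Complementarities and computation play no role: with additive valuations and no privacy constraint, a separate auction for each good is optimal, efficient and truthful.

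The proof gives each good a hidden popularity. An agent who wants a popular good can receive it only rarely, because of feasibility. A good algorithm must therefore give out unpopular goods at a much higher rate. We prove an exact identity (Lemma 4.2) that expresses the change in this rate as a correlation between one agent's demands and the *other* agents' allocations. Joint privacy bounds precisely this correlation. Most of the goods are unpopular, so the welfare ends up close to what it would be if all of them were popular.

Theorem 1.2 holds for every $b\ge1$. For subadditive valuations we match it in the whole range (Sec. 5).

**Theorem 1.3.** *For auctions with subadditive valuations, any supply $b\ge1$ and any $\delta>0$, there is an online $(\epsilon,\delta)$-jointly differentially private $(\tilde O(1+\Gamma),\beta)$-approximation whose output is always feasible.*

Here independent lotteries are replaced by correlated ones that prevent collisions without revealing them. Table 1 compares the results. When $b$ is above the threshold, the additive guarantees of [18, 19] are stronger than ours on instances with $\mathrm{OPT}=\Omega(n)$. We leave open the polylogarithmic gaps, and the ratio for general menus with sublogarithmic supply.

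| | Supply | Arrival order | Loss | Lower bound on the loss |
|---|---|---|---|---|
| Dual MWU [18, 19] | $\tilde O(\sqrt m/\alpha\epsilon)$ | offline | additive $\alpha n$ | matching |
| Dual online MWU [18] | $\tilde O(\sqrt{mn}/\alpha\epsilon)$ | random | additive $\alpha n$ | not matching |
| §3, $\delta>0$ | $O(\log(m/\beta))$ | adversarial | factor $\tilde O(1+(m/\epsilon^2b^2)^{1/3})$ | matching (§4.1) |
| §3, $\delta=0$ | $O(\log(m/\beta))$ | adversarial | factor $\tilde O(1+(m/\epsilon b)^{1/2})$ | matching (§4.2) |
| §5, subadditive | $1$ | adversarial | factor $\tilde O(1+(m/\epsilon^2b^2)^{1/3})$ | matching (§4.1) |

*Table 1: Sufficient supplies and guarantees for $s=m$. Bounds match up to polylogarithmic factors.*

**Other related work.** Exponential prices for online packing are due to Awerbuch et al. [1]; see also [2, 4]. Overselling followed by random rounding is due to Krysta and Vöcking [22]. Separating small bundles from large ones is standard in combinatorial auctions (e.g., [10]), as is sampling from a bundle under a subadditive valuation [14]. We use the private counters of [7, 12], which were applied to allocation in [16] and to sequential games in [3].

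The hardness result of [18] is a reduction from query release [23]. Ours adapts the underlying fingerprinting method [5, 6, 13] directly to allocations. The bound for $\delta=0$ uses group privacy, as do the packing arguments of Hardt and Talwar [15]. Other recent work studies additive error in jointly private convex allocation [8], matchings under edge privacy [9], and jointly private online allocation [24].

## 2 Preliminaries

### 2.1 Packing problem

Agent $i\in[n]$ has a finite menu of bundles, which is her private data. Bundle $k$ has value $\pi_{ik}\in[0,1]$ and demand vector $a_{ik}\in[0,1]^m$. Its *size* $\|a_{ik}\|_1$ is at most $s$. The integers $n$, $m$, $s\le m$ and $b$ are public. Let $\mathrm{OPT}$ be the value of the linear program

$$
\max\ \sum_{i,k}\pi_{ik}x_{ik}
\quad\text{subject to}\quad
\sum_{i,k}a_{ijk}x_{ik}\le b\ \ \forall j,\qquad \sum_kx_{ik}\le1\ \ \forall i,\qquad x\ge0 .
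$$

Our algorithms output integral solutions. Our hardness results hold even against the best integral solution.

In an *auction*, the resources are goods with $b$ copies each, and agent $i$ has a value $v_i(S)\in[0,1]$ for each set $S$ of at most $s$ goods, with $v_i(\emptyset)=0$. The valuation is *additive* if $v_i(S)=\sum_{j\in S}v_i(\{j\})$. It is *subadditive* if $v_i(S\cup T)\le v_i(S)+v_i(T)$ whenever $|S\cup T|\le s$.

Throughout, $\epsilon\in(0,1]$, $\delta\in[0,\frac12]$ and $\beta\in(0,\frac12]$. We exclude a degenerate range by assuming $\epsilon bm\ge1$.

### 2.2 Joint differential privacy

Two datasets are *$i$-neighbors* if only agent $i$'s data differ.

**Definition 2.1 ([11, 21]).** An algorithm $\mathcal M$ is $(\epsilon,\delta)$-differentially private if
$$\Pr[\mathcal M(D)\in S]\le e^\epsilon\Pr[\mathcal M(D')\in S]+\delta$$
for all $i$, all $i$-neighbors $D,D'$ and all events $S$. It is $(\epsilon,\delta)$-*jointly* differentially private if this holds for all events $S$ determined by the outputs to the agents other than $i$. We omit $\delta$ when it is $0$.

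**Lemma 2.2 (Billboard Lemma [16]).** *If a public signal is $(\epsilon,\delta)$-differentially private, and each agent's output is a function of the signal, her own data and independent coins, then the outputs are $(\epsilon,\delta)$-jointly differentially private.*

**Lemma 2.3.** *Let an algorithm be $(\epsilon,\delta)$-jointly differentially private, and let $D,D'$ be $i$-neighbors. If $W$ is a function of the outputs to the agents other than $i$, and $|W|\le M$, then*
$$\mathrm E_D[W]\le\mathrm E_{D'}[W]+2\epsilon\,\mathrm E_{D'}|W|+2\delta M .$$

*Proof.* Integrate Definition 2.1 over the level sets of the positive and negative parts of $W$. This gives $\mathrm E_DW^+\le e^\epsilon\mathrm E_{D'}W^++\delta M$ and $\mathrm E_DW^-\ge e^{-\epsilon}\mathrm E_{D'}W^--\delta M$. Subtract, and use $e^\epsilon-1\le2\epsilon$ and $1-e^{-\epsilon}\le\epsilon$. ∎

## 3 Private online pricing algorithm

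The size that separates small bundles from large ones is

$$
s^*=\min\{s,(\epsilon bm)^{2/3}\}\ \text{ if }\delta>0,\qquad
s^*=\min\{s,(\epsilon bm)^{1/2}\}\ \text{ if }\delta=0 .
$$

In this section, write $\Gamma$ for $\Gamma_0$ when $\delta=0$. The definitions give $s^*\ge1$ and

$$
b\Gamma=\begin{cases}\sqrt{s^*}/\epsilon&\text{if }\delta>0,\\ s^*/\epsilon&\text{if }\delta=0,\end{cases}
\qquad\text{and}\qquad \Gamma=m/s^*\ \text{ whenever } s^*<s. \tag{3.1}
$$

We use the following form of the binary tree counter [7, 12]. A proof is in Appendix A.

**Lemma 3.1.** *Suppose agent $i$ submits a vector $\hat a_i\in[0,1]^m$ with $\|\hat a_i\|_1\le s^*$, determined by her data and the releases made so far. There is a counter whose releases are $(\epsilon,\delta)$-differentially private and give, after each agent $i$, an estimate $\hat Z^{(i)}$ of $Z^{(i)}=\sum_{i'\le i}\hat a_{i'}$. With probability at least $1-\beta/2$, we have $\|\hat Z^{(i)}-Z^{(i)}\|_\infty\le E$ for all $i$, where $b\Gamma\le E\le\tilde O(b\Gamma)$.*

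We say that the counter is *accurate* when this event occurs.

---

**Algorithm 1: Private Online Pricing (Pri-OP)**

**Parameters:** price scale $R=\max\{b,E\}$; initial price $p_0=\frac{\beta}{3Rm}$; virtual supply $B$, the least multiple of $b$ that is at least $R\ln(18nm/\beta)$; service probability $\rho=\frac b{2B}$.

1. Toss a public fair coin to choose a mode.
   - *Small mode:* bundles of size at most $s^*$ are eligible, with virtual demand $\hat a_{ik}=a_{ik}$.
   - *Large mode:* bundles of size greater than $s^*$ are eligible, with virtual demand $\hat a_{ik}=(1,0,\dots,0)$.
2. Start the counter with $\hat Z^{(0)}=0$. For $i=1,\dots,n$:
   - a. Post the prices $p^{(i)}_j=p_0\exp(\hat Z^{(i-1)}_j/R)$.
   - b. Agent $i$ *selects* an eligible bundle maximizing $\pi_{ik}-\langle p^{(i)},\hat a_{ik}\rangle$, breaking ties in a fixed order. She selects nothing if no eligible bundle has nonnegative utility. Let $\pi_i$ and $\hat a_i$ be the value and virtual demand of her selection, both $0$ if there is none.
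   - c. Submit $\hat a_i$ to the counter.
   - d. With probability $\rho$, using a private coin, give agent $i$ her selection and charge her $\langle p^{(i)},\hat a_i\rangle$.

---

### 3.1 Proof of Theorem 1.1 (privacy and truthfulness)

The counter records selections, so it does not depend on the coins of Step 2d. Its releases are private by Lemma 3.1, and the mode is independent of the data. Each allocation is a function of the mode, the releases, the agent's own data and her own coin. Lemma 2.2 gives joint privacy.

Neither the prices faced by agent $i$ nor her coin depends on her report. She is given her best eligible bundle at those prices whenever the coin succeeds. Reporting truthfully is therefore optimal for every outcome of the randomness.

### 3.2 Proof of Theorem 1.1 (approximation)

Fix an optimal solution $x^*$ of the linear program. For a given mode, let $\mathrm{OPT}'$ be the value that $x^*$ gets from eligible bundles. The two values of $\mathrm{OPT}'$ sum to $\mathrm{OPT}$.

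**Lemma 3.2.** *In either mode, $\sum x^*_{ik}\hat a_{ik}$, summed over the eligible bundles, is at most $R$ in every coordinate.*

*Proof.* In the small mode the sum is at most $b$. In the large mode there is nothing to prove unless $s^*<s$. The total size allocated by $x^*$ is at most $bm$, so its total mass on large bundles is at most $bm/s^*$. By (3.1), this equals $b\Gamma\le E\le R$. ∎

Let $V=\sum_i\pi_i$ be the total value selected. The next lemma gives both optimality and feasibility.

**Lemma 3.3.** *If the counter is accurate, then $V\ge(\mathrm{OPT}'-\beta)/16$ and $Z^{(n)}_j\le B$ for all $j$.*

*Proof.* Let $w^{(i)}_j=p_0\exp(Z^{(i)}_j/R)$ and $\Phi^{(i)}=\sum_jw_j^{(i)}$. Since $E\le R$,
$$w^{(i-1)}_j/e\ \le\ p^{(i)}_j\ \le\ e\,w^{(i-1)}_j .$$
We have $e^z-1\le2z$ for $z\in[0,1]$, and a selected bundle has nonnegative utility. Hence
$$
\Phi^{(i)}-\Phi^{(i-1)}\le\frac2R\langle w^{(i-1)},\hat a_i\rangle\le\frac{2e}R\langle p^{(i)},\hat a_i\rangle\le\frac{2e}R\,\pi_i .
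$$
Summing over the agents,
$$
\Phi^{(n)}\le mp_0+2eV/R. \tag{3.2}
$$

Agent $i$'s value is at least her utility. Her utility is nonnegative and at least that of any eligible bundle. Since $\sum_kx^*_{ik}\le1$ and $p^{(i)}\le e\,w^{(n)}$,
$$
\pi_i\ \ge\sum_{k\text{ eligible}}x^*_{ik}\big(\pi_{ik}-e\langle w^{(n)},\hat a_{ik}\rangle\big).
$$
Sum over $i$, and apply Lemma 3.2 and then (3.2):
$$
V\ \ge\ \mathrm{OPT}'-eR\,\Phi^{(n)}\ \ge\ \mathrm{OPT}'-\beta-2e^2V .
$$
The first claim follows because $1+2e^2<16$.

For the second, (3.2) and $V\le n$ give
$$\exp(Z^{(n)}_j/R)\le\Phi^{(n)}/p_0\le m+6e\,nm/\beta\le18nm/\beta .$$ ∎

#### 3.2.1 Approximate optimality

Each mode has probability $\frac12$, and in each the counter is accurate with probability at least $\frac34$. By Lemma 3.3,
$$
\mathrm E[V]\ge\tfrac3{128}(\mathrm{OPT}-2\beta). \tag{3.3}
$$
The expected welfare is $\rho\,\mathrm E[V]$. So we may take
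$$r=O(B/b)=O\big((1+E/b)\ln(nm/\beta)\big)=\tilde O(1+\Gamma).$$

#### 3.2.2 Feasibility

Condition on the selections, and suppose the counter is accurate. In the small mode, the use of each resource is a sum of independent variables in $[0,1]$ with mean at most $\rho B=b/2$. In the large mode, the same is true of the number of agents served, which bounds the use of every resource. By the Chernoff bound, each such sum exceeds $b$ with probability at most $e^{-b/6}$. The output is therefore infeasible with probability at most $\beta/2+me^{-b/6}\le\beta$. This completes the proof of Theorem 1.1. ∎

## 4 Hardness (Theorem 1.2)

Both constructions are auctions. An agent *wants* a set of at most $s'$ goods, for a suitable $s'\le s$, and has value $1/s'$ for each of them and $0$ for the others. Let $y_{ij}\in[0,1]$ be the amount of good $j$ that the algorithm gives to agent $i$.

Agents and goods that a construction does not use have no value and are ignored. Accordingly, $n$ and $m$ in this section denote the numbers that are used.

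### 4.1 $(\epsilon,\delta)$-private algorithms

**The instance.** Let $c\ge3$ be an integer, to be chosen at the end. Use $n=2cb$ agents and $m=\lceil c^3\epsilon^2b^2\rceil$ goods, and assume $\delta,\beta\le1/n^2$.

Each good $j$ independently draws a *popularity* $q_j\in[q_0,\frac12]$ with density $\nu_0/q^2$, where
$$
q_0=\frac bn=\frac1{2c},\qquad \nu_0=\frac1{2c-2}\le\frac1c .
$$
Given the popularities, draw independent bits $\chi_{ij}$ with mean $q_j$. The expected number of ones in a row $\chi_i$ is
$$
\bar s=m\,\mathrm E[q_j]=m\nu_0\ln c\le\frac{m\ln c}{c}. \tag{4.1}
$$
Let $s'=\lceil2\bar s\rceil$, and note that $s'\le m$. If $\chi_i$ has at most $s'$ ones, agent $i$ is *active* and wants the goods $j$ with $\chi_{ij}=1$. Otherwise she wants nothing.

**Lemma 4.1.** $s'\cdot\mathrm E[\mathrm{OPT}]\ge mb/4$.

*Proof.* Offer a copy of good $j$ to each of the first $b$ agents with $\chi_{ij}=1$, or to all of them if there are fewer. A binomial variable with integer mean $b$ is at least $b$ with probability at least $\frac12$ [20]. Since $q_j\ge b/n$, the expected number of offers of good $j$ is at least $b/2$.

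Condition on column $j$. An agent who gets an offer is active unless her row has at least $s'$ ones in the other columns. These columns are independent of column $j$, so Markov's inequality bounds this probability by $\bar s/s'\le\frac12$. Each offer to an active agent contributes $1/s'$. ∎

Now fix a jointly private $(r,\beta)$-approximation. Define
$$
Z_j=\sum_i\chi_{ij}y_{ij},\qquad Z_j^{-i}=\sum_{i'\ne i}\chi_{i'j}y_{i'j}.
$$
The welfare is at most $\sum_jZ_j/s'$. We always have $Z_j\le n$, and $Z_j\le b$ when the output is feasible. Hence, on every input,
$$
\mathrm E[Z_j]\le b+\beta n\le2b,\qquad \mathrm E[Z_j^2]\le b^2+\beta n^2\le2b^2. \tag{4.2}
$$

Let $g_j(q)=\mathrm E[Z_j\mid q_j=q]$. Then $g_j(q)/(nq)$ is the rate at which good $j$ goes to the agents with $\chi_{ij}=1$. The key lemma says that this rate can change only through the effect of each agent on the others.

**Lemma 4.2.** *For every good $j$ and every $q\in[q_0,\frac12]$,*
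$$
\frac{d}{dq}\,\frac{g_j(q)}q=\frac1{q^2(1-q)}\sum_i\mathrm E\big[Z_j^{-i}(\chi_{ij}-q)\ \big|\ q_j=q\big].
$$

*Proof.* Given column $j$ of $\chi$, the input is independent of $q_j$. Therefore
$$
g_j(q)=\sum_{z\in\{0,1\}^n}q^{|z|}(1-q)^{n-|z|}\,\mathrm E[Z_j\mid\text{column }j\text{ is }z].
$$
Differentiating this polynomial gives
$$
q(1-q)\,g_j'(q)=\sum_i\mathrm E[Z_j(\chi_{ij}-q)\mid q_j=q].
$$
In the $i$th term, write $Z_j=Z_j^{-i}+\chi_{ij}y_{ij}$. Since $\chi_{ij}(\chi_{ij}-q)=(1-q)\chi_{ij}$, the contributions of the agents' own allocations sum to $(1-q)g_j(q)$. Thus
$$
(1-q)\big(q\,g_j'(q)-g_j(q)\big)=\sum_i\mathrm E[Z_j^{-i}(\chi_{ij}-q)\mid q_j=q].
$$
Divide by $q^2(1-q)$. ∎

Let $\varphi(q)=\ln(q/q_0)/(1-q)$, which lies in $[0,2\ln c]$. Define the *score* of agent $i$ by
$$
W_i=\sum_j\varphi(q_j)\,Z_j^{-i}\,(q_j-\chi_{ij}).
$$

**Lemma 4.3.** $\displaystyle\sum_j\mathrm E[Z_j]\le\frac{4mb\ln c}{c}+\sum_i\mathrm E[W_i]$.

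*Proof.* Integrating by parts,
$$
\mathrm E[Z_j]=\nu_0\int_{q_0}^{1/2}\frac{g_j(q)}q\,\frac{dq}q
=2\nu_0\,g_j(\tfrac12)\ln c-\nu_0\int_{q_0}^{1/2}\ln\frac q{q_0}\cdot\frac d{dq}\frac{g_j(q)}q\,dq .
$$
The first term is at most $4b\ln c/c$ by (4.2). Substitute Lemma 4.2 into the second term. The factor $\nu_0/q^2$ that appears is the density of $q_j$, so this term, including its sign, equals
$$\sum_i\mathrm E\big[\varphi(q_j)Z_j^{-i}(q_j-\chi_{ij})\big].$$
Sum over $j$. ∎

**Lemma 4.4.** *For every agent $i$, $\ \mathrm E[W_i]\le6\epsilon b\sqrt{\bar s}\,\ln c+8\delta n\bar s\ln c$.*

*Proof.* Given the popularities, draw an independent copy $\chi_i'$ of row $i$. Run the algorithm with $\chi'_i$ in place of $\chi_i$. Define $W_i'$ like $W_i$, taking $Z_j^{-i}$ from this run but keeping the original $\chi_{ij}$ in the last factor.

Condition on the popularities, $\chi$ and $\chi_i'$. The two inputs are $i$-neighbors. Moreover, $W_i$ and $W'_i$ are the same function of the outputs to the other agents. This function is bounded in absolute value by
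$$M=2n\ln c\cdot\sum_j|q_j-\chi_{ij}|.$$
Apply Lemma 2.3 and remove the conditioning. Since $\mathrm E[M]\le4n\bar s\ln c$,
$$
\mathrm E[W_i]\le\mathrm E[W_i']+2\epsilon\,\mathrm E|W_i'|+8\delta n\bar s\ln c .
$$

Given the popularities, the variables $q_j-\chi_{ij}$ have mean zero and variance at most $q_j$. They are independent of each other and of the second run. Hence $\mathrm E[W_i']=0$, and by (4.2),
$$
\mathrm E[(W_i')^2]\le4\ln^2c\cdot2b^2\cdot\sum_j\mathrm E[q_j]=8b^2\bar s\ln^2c .
$$
The lemma follows by the Cauchy–Schwarz inequality and $2\sqrt8<6$. ∎

*Proof of Theorem 1.2(1).* Combine Lemmas 4.3 and 4.4 with (4.1), $n=2cb$ and $\delta n^2\le1$:
$$
\sum_j\mathrm E[Z_j]\le mb\left(\frac{4\ln c}c+12\,\epsilon b\sqrt{\frac cm}\,\ln^{3/2}c+\frac{8\ln^2c}{c}\right)\le mb\cdot\frac{24\ln^2c}c .
$$
The last step uses $m\ge c^3\epsilon^2b^2$. By Lemma 4.1, the expected welfare is at most $96\,(\ln^2c/c)\,\mathrm E[\mathrm{OPT}]$. The same lemma gives $\mathrm E[\mathrm{OPT}]\ge\frac14$, so $\beta\le1/c\le4\,\mathrm E[\mathrm{OPT}]/c$. Averaging the approximation guarantee over the instance gives
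$$
r\ge\frac{c}{100\ln^2c}.
$$

Choose $c=\lfloor\Gamma/(2\sqrt{\ln\Gamma})\rfloor$, which gives the claimed ratio. It remains to check that the instance fits the given parameters.

- It uses $2cb\le2b\Gamma$ agents, so there are enough agents, and $\delta,\beta\le1/n^2$.
- The number of available goods is an integer that is at least $\Gamma^3\epsilon^2b^2\ge c^3\epsilon^2b^2$, so there are enough goods.
- If the instance has one good, then $s'=1\le s$. Otherwise $m\le2c^3\epsilon^2b^2$, and (4.1) gives $2\bar s\le4c^2\epsilon^2b^2\ln c\le\Gamma^2\epsilon^2b^2\le s$. Since $s$ is an integer, $s'\le s$. ∎

### 4.2 $\epsilon$-private algorithms

**The instance.** Take a complete binary tree of height $h\ge1$ with $c=2^h$ leaves, and assume $\beta\le1/c$. Leaves are at level $0$. Place $b$ agents at each leaf, so that $n=cb$, and let $N_v$ be the set of agents below node $v$.

Each node $v$ owns an ordered list $I_v$ of $w=\lceil c\epsilon b\rceil$ goods. The lists are disjoint, and the names of the goods are assigned by a uniformly random permutation. An agent wants the $s'=(h+1)w$ goods on the path from her leaf to the root. Her data consist of this set, without the division into lists.

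Giving each leaf's goods to its $b$ agents shows that $s'\cdot\mathrm{OPT}\ge nw$.

Fix an $\epsilon$-jointly private $(r,\beta)$-approximation. Let
$$z_v(j)=\min\Big\{b,\sum_{i\in N_v}y_{ij}\Big\}.$$
Summing over the nodes $v$ at level $\ell$, define
$$
A_\ell=\mathrm E\sum_v\sum_{j\in I_v}z_v(j),\qquad
P_\ell=\mathrm E\sum_v\sum_{j\in I_{\mathrm{parent}(v)}}z_v(j)\quad(\ell<h).
$$
The next lemma says that the agents below $v$ cannot get much more of $v$'s goods than of its parent's goods.

**Lemma 4.5.** *For $\ell<h$, $\ A_\ell\le(1+2/h)P_\ell+2\epsilon hnb$.*

*Proof.* Fix a node $v$ at level $\ell$, with parent $u$ and sibling $v'$. Pair the $k$th good of $I_v$ with the $k$th good of $I_u$. Condition on these unordered pairs $\{j_k,j_k'\}$ and on all other lists. What remains random is a vector $\sigma\in\{\pm1\}^w$ of independent uniform signs, where $\sigma_k=1$ means $j_k\in I_v$.

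The agents in $N_v$ want both goods of each pair, and the agents outside $N_u$ want neither. So only the data of the $2^\ell b$ agents in $N_{v'}$ depend on $\sigma$. Change their data one at a time. Joint privacy shows that, for every $\sigma$, the distribution of the outputs to $N_v$ is at most $\exp(\epsilon2^\ell b)$ times their distribution under a fixed sign vector $\sigma^\circ$.

Let $d_k=z_v(j_k)-z_v(j_k')$ and $\theta=1/(hb)$, and put
$$
F=\theta\sum_k\sigma_kd_k-\frac{\theta^2}2\sum_kd_k^2 .
$$
If the outputs are drawn under $\sigma^\circ$, independently of $\sigma$, then $\mathrm E[e^F]\le1$, because $\cosh t\le e^{t^2/2}$. Under the true distribution we therefore have $\mathrm E[e^F]\le\exp(\epsilon2^\ell b)$. Jensen's inequality gives $\mathrm E[F]\le\epsilon2^\ell b$.

Now observe that
$$\sum_k\sigma_kd_k=\sum_{j\in I_v}z_v(j)-\sum_{j\in I_u}z_v(j),\qquad d_k^2\le b\big(z_v(j_k)+z_v(j_k')\big).$$
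Divide the bound on $\mathrm E[F]$ by $\theta$, remove the conditioning, and sum over the $2^{h-\ell}$ nodes at level $\ell$:
$$
A_\ell-P_\ell\le\frac{A_\ell+P_\ell}{2h}+\epsilon hnb .
$$
Rearranging proves the lemma. ∎

*Proof of Theorem 1.2(2).* On a feasible output, $z_v(j)+z_{v'}(j)=z_u(j)$ for siblings $v,v'$ with parent $u$. On any output, the left side exceeds the right by at most $b$. Each level has at most $cw$ goods, so $P_\ell\le A_{\ell+1}+\beta nw$. At the root, $A_h\le wb=nw/c$.

Iterate Lemma 4.5, using $(1+2/h)^h\le e^2$, $\beta\le1/c$ and $\epsilon b\le w/c$. For every $\ell$,
$$
A_\ell\le e^2\big(wb+3h\beta nw+2\epsilon h^2nb\big)\le45h^2\,\frac{nw}c .
$$
The truncation in $z_v$ has no effect on feasible outputs. So $s'$ times the expected welfare is at most
$$\sum_\ell A_\ell+\beta ns'=O(h^3nw/c).$$
Since $s'\cdot\mathrm{OPT}\ge nw$ and $\mathrm{OPT}\ge n/(h+1)\ge1$, we get $r=\Omega(c/h^3)$.

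Let $c$ be the largest power of two that is at most $\Gamma_0/(4\log_2\Gamma_0)$, which gives the claimed ratio. Since $\epsilon b\ge1$, we have $w\le2c\epsilon b$. The instance uses $cb\le b\Gamma_0$ agents and fewer than $2cw\le\Gamma_0^2\epsilon b$ goods, and $s'\le\Gamma_0\epsilon b\le s$. It therefore fits the given parameters. ∎

## 5 Private auctions with arbitrary supply

Pri-OP needs logarithmic supply only because its lotteries are independent. For subadditive valuations we can correlate them, and can give an agent part of her selection.

Run Pri-OP with parameters $(\epsilon,\delta/2)$ and $\beta'=\min\{\beta,\delta/4\}$, and replace Step 2d by the following *slot lottery*.

- *Small mode.* Each good has an independent, secret, uniformly random set of $b$ winning slots in $[B]$. The $t$th agent to select the good receives it if $t$ is a winning slot.
- *Large mode.* There is one such set. The $t$th agent to select a bundle receives all of it if $t$ is a winning slot.

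The algorithm is online, and its output is always feasible. We do not claim that this variant is truthful.

### 5.1 Proof of Theorem 1.3 (privacy)

Fix $i$-neighbors $D,D'$. Consider an auxiliary lottery in which the agents other than $i$ take slots in order, ignoring agent $i$. Its outcome is a randomized function of the mode, the counter's releases and the data that $D$ and $D'$ share. It is therefore $(\epsilon,\delta/2)$-indistinguishable between $D$ and $D'$.

On either dataset, condition on the mode and the releases, and suppose that $Z^{(n)}_j\le B$ for all $j$. For each set of slots, the other agents occupy distinct positions in $[B]$ under both lotteries. A uniformly random $b$-subset of $[B]$ is invariant under permutations, and the sets are independent. So the two lotteries give the other agents' allocations exactly the same joint distribution.

By Lemmas 3.1 and 3.3, the supposition fails with probability at most $\beta'/2\le\delta/8$. The actual algorithm is thus jointly private with parameters $\epsilon$ and
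$$\delta/2+(1+e^\epsilon)\,\delta/8\le\delta .$$

### 5.2 Proof of Theorem 1.3 (approximation)

Condition on the selections, and suppose the counter is accurate, so that every slot taken lies in $[B]$. In the large mode, each agent receives her selection with probability $b/B$.

In the small mode, an agent who selects $S$ receives a set $S'$ containing each good of $S$ independently with probability $b/B$. Recall that $B/b$ is an integer. Split $S$ into $B/b$ parts by placing each good in an independent uniformly random part. Each part is distributed as $S'$, so subadditivity gives
$$v_i(S)\le(B/b)\,\mathrm E[v_i(S')].$$

In both modes, the conditional expected welfare is at least $(b/B)V$. The bound (3.3) counts only runs in which the counter is accurate, and its proof does not use the assumption on $b$ in Theorem 1.1. It gives a ratio of $O(B/b)=\tilde O(1+\Gamma)$. ∎

## References

[1] B. Awerbuch, Y. Azar, and S. Plotkin. Throughput-competitive on-line routing. In *FOCS*, 1993.

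[2] Y. Bartal, R. Gonen, and N. Nisan. Incentive compatible multi unit combinatorial auctions. In *TARK*, 2003.

[3] A. Blum, J. Morgenstern, A. Sharma, and A. Smith. Privacy-preserving public information for sequential games. In *ITCS*, 2015.

[4] N. Buchbinder and J. Naor. Online primal-dual algorithms for covering and packing. *Mathematics of Operations Research*, 34(2), 2009.

[5] M. Bun, T. Steinke, and J. Ullman. Make up your mind: The price of online queries in differential privacy. In *SODA*, 2017.

[6] M. Bun, J. Ullman, and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. In *STOC*, 2014.

[7] T.-H. H. Chan, E. Shi, and D. Song. Private and continual release of statistics. *ACM Transactions on Information and System Security*, 14(3), 2011.

[8] D. Chen and G. A. Chua. Noisy dual mirror descent: A near optimal algorithm for jointly-DP convex resource allocation. In *NeurIPS*, 2024.

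[9] M. Dinitz, G. Z. Li, Q. C. Liu, and F. Zhou. Edge-private matching kernels through local decoding. arXiv:2501.00926.

[10] S. Dobzinski, N. Nisan, and M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. In *STOC*, 2005.

[11] C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. In *TCC*, 2006.

[12] C. Dwork, M. Naor, T. Pitassi, and G. N. Rothblum. Differential privacy under continual observation. In *STOC*, 2010.

[13] C. Dwork, A. Smith, T. Steinke, J. Ullman, and S. Vadhan. Robust traceability from trace amounts. In *FOCS*, 2015.

[14] U. Feige. On maximizing welfare when utility functions are subadditive. *SIAM Journal on Computing*, 39(1), 2009.

[15] M. Hardt and K. Talwar. On the geometry of differential privacy. In *STOC*, 2010.

[16] J. Hsu, Z. Huang, A. Roth, T. Roughgarden, and Z. S. Wu. Private matchings and allocations. In *STOC*, 2014.

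[17] J. Hsu, Z. Huang, A. Roth, and Z. S. Wu. Jointly private convex programming. In *SODA*, 2016.

[18] Z. Huang and X. Zhu. Near optimal jointly private packing algorithms via dual multiplicative weight update. In *SODA*, 2018. arXiv:1905.00812.

[19] Z. Huang and X. Zhu. Scalable and jointly differentially private packing. In *ICALP*, 2019. arXiv:1905.00767.

[20] R. Kaas and J. M. Buhrman. Mean, median and mode in binomial distributions. *Statistica Neerlandica*, 34(1), 1980.

[21] M. Kearns, M. M. Pai, A. Roth, and J. Ullman. Mechanism design in large games: Incentives and privacy. In *ITCS*, 2014.

[22] P. Krysta and B. Vöcking. Online mechanism design (randomized rounding on the fly). In *ICALP*, 2012.

[23] T. Steinke and J. Ullman. Between pure and approximate differential privacy. *Journal of Privacy and Confidentiality*, 7(2), 2017.

[24] J. Yang, X. Zhou, M. Mushsharat, and S. Ren. Online allocation with differential privacy. arXiv:2611.17554, 2026.

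## A Missing proof in Section 3

### A.1 Proof of Lemma 3.1

Let $H=\lceil\log_2n\rceil+1$. For each dyadic interval $I\subseteq[n]$, release $\sum_{i\in I}\hat a_i$ with independent noise in each coordinate, as soon as the last agent of $I$ has submitted her vector. The noise is

- Laplace with scale $2s^*H/\epsilon$, if $\delta=0$;
- Gaussian with standard deviation $\sigma=\frac4\epsilon\sqrt{s^*H\ln(1/\delta)}$, if $\delta>0$.

There are at most $2n$ intervals, and each agent lies in at most $H$ of them. Each prefix is a disjoint union of at most $H$ intervals, and we estimate its sum by adding their releases.

**Privacy.** Fix $i$-neighbors, and condition on the releases made before a given one. Every vector submitted so far, other than $\hat a_i$, is then the same on both datasets. The two versions of $\hat a_i$ differ by at most $2s^*$ in $\ell_1$ norm. Their entries lie in $[0,1]$, so they also differ by at most $2s^*$ in squared $\ell_2$ norm. Only the at most $H$ releases whose intervals contain $i$ contribute to the log-likelihood ratio.

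With Laplace noise, each of these contributes at most $\epsilon/H$.

With Gaussian noise, each contribution is conditionally normal, with variance $\mu^2\le2s^*/\sigma^2$ and mean $\mu^2/2$. Put
$$\xi^2=\frac{2s^*H}{\sigma^2}=\frac{\epsilon^2}{8\ln(1/\delta)}.$$
Multiplying the conditional moment generating functions shows that the total exceeds $\xi^2/2+\xi\sqrt{2\ln(1/\delta)}$ with probability at most $\delta$. This threshold is at most $\epsilon$, which gives $(\epsilon,\delta)$-differential privacy.

**Accuracy.** Let $L=\ln(4nm/\beta)$. In the Laplace case, take a union bound over the at most $2nm$ noise variables. In the Gaussian case, take a union bound over the $nm$ prefix errors, each of variance at most $H\sigma^2$. With probability at least $1-\beta/2$, all prefix errors are at most
$$
E=\frac{2s^*H^2L}{\epsilon}\quad(\delta=0),\qquad\qquad
E=\frac{4H}\epsilon\sqrt{2s^*L\ln(1/\delta)}\quad(\delta>0).
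$$
By (3.1), both values lie between $b\Gamma$ and $\tilde O(b\Gamma)$. ∎
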